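\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fix}{\mathrm{Fix}}
\DeclareMathOperator{\hn}{HN}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\cz}{CZ}
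\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Periodic points on symplectically aspherical manifolds]{The number of periodic points of symplectic diffeomorphisms of symplectically aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove theorems of Franks type for non-Hamiltonian maps of a closed symplectically aspherical manifold $M$ of any dimension $2n$. If $M$ is K\"ahler, then for a residual set of flux classes every strongly nondegenerate symplectic isotopy has either exactly $(-1)^n\chi(M)$ or infinitely many contractible periodic points. The same holds, without the K\"ahler condition, when the flux has rational direction and the symplectic area satisfies a quadratic isoperimetric inequality. For every such $M$ and every flux, we show that a strongly nondegenerate isotopy whose number of contractible periodic points is the Novikov lower bound can only exist if Morse--Novikov homology is concentrated in the middle degree.
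\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{A theorem of Franks in higher dimensions}
By a theorem of Franks \cite{Fra92}, a third periodic point of an area preserving homeomorphism of the sphere forces infinitely many. Hofer and Zehnder \cite{HZ94} conjectured that a fixed point in excess of the Arnold bound has the same effect on any Hamiltonian diffeomorphism. Shelukhin \cite{She22} proved a homological form of this for monotone manifolds with semisimple quantum homology; see \cite{BSWX26} for recent developments. On symplectically aspherical manifolds no excess is needed, since the Conley conjecture holds there \cite{SZ92,Hin09,Gin10}.

Non-zero flux changes the picture. The Arnold bound is replaced by the rank of the Morse--Novikov homology $\hn(\theta)$ of the flux $[\theta]$, see \cite{LO95,LO20}, and maps with finitely many periodic points exist on every closed orientable surface. Atallah, Bator\'eo and Ferreira \cite{ABF24} showed that, on a surface of positive genus, a homological count of contractible fixed points larger than $2g-2$ forces infinitely many periodic points; compare \cite{LC22}. They asked whether exceeding $\dim\hn(\theta)$ has the same consequence in higher dimensions. In \cite{ABF26} they used index estimates to obtain infinitely many periodic points for nondegenerate maps in two situations: on symplectically Calabi--Yau manifolds of dimension $2n\geq4$ when $\hn(\theta)$ is non-zero in one of the degrees $0,1,2n-1,2n$, and on the $4$-torus when some fixed point has even mean index.

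Throughout, $(M^{2n},\om)$ is closed, connected and \emph{symplectically aspherical}, that is, $\om$ and $c_1$ vanish on $\pi_2(M)$. Let $\psi_t$ be a symplectic isotopy based at the identity, and let $\fix_0(\psi_t)$ be the set of fixed points of $\psi_1$ with contractible orbit. A \emph{contractible periodic point} is a point of $\fix_0(\psi_t^k)$ for some $k\geq1$. We call $\psi_t$ \emph{strongly nondegenerate} if, for every $k$, all points of $\fix_0(\psi^k_t)$ are nondegenerate fixed points of $\psi_1^k$.

\begin{definition}\label{def:dichotomy}
A strongly nondegenerate isotopy $\psi_t$ satisfies the \emph{Franks dichotomy} if one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item It has infinitely many contractible periodic points.
\item It has exactly $(-1)^n\chi(M)$ contractible periodic points, all of them lie in $\fix_0(\psi_t)$, and all their iterates have zero mean index and zero Conley--Zehnder index.
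\end{enumerate}
\end{definition}

The examples with finitely many periodic points constructed in \cite{ABF24} have irrational flux. Our first result covers a generic, and hence totally irrational, flux.

\begin{thm}\label{thm:kahler}
Let $(M,\om)$ be a closed symplectically aspherical K\"ahler manifold. There is a residual set $\cR\subset\h^1(M;\R)$ such that every strongly nondegenerate symplectic isotopy with flux in $\cR$ satisfies the Franks dichotomy.
\end{thm}

Only the flux is generic here. Once it is fixed, the conclusion holds for all strongly nondegenerate maps, with no twist or non-resonance condition.

The second result does not need a complex structure. A contractible loop $\gamma$ bounds a well-defined symplectic area. We say that $(M,\om)$ has \emph{quadratic area growth} if, for some Riemannian metric and some constant $C$,
\begin{equation}\label{eq:quadratic}
|\area(\gamma)|\leq C\len(\gamma)^2\quad\text{for all contractible loops }\gamma;
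\end{equation}
compare \cite{Pol02}. This holds whenever $\pi_1(M)$ has at most quadratic Dehn function, for instance when it is hyperbolic, $\mathrm{CAT}(0)$ or automatic.

\begin{thm}\label{thm:quadratic}
Let $(M,\om)$ be a closed symplectically aspherical manifold with quadratic area growth. Every strongly nondegenerate symplectic isotopy whose flux is a real multiple of a rational class satisfies the Franks dichotomy.
\end{thm}

In case (ii) of Definition \ref{def:dichotomy} the Floer--Novikov complex lives in a single degree. We therefore obtain both a Hofer--Zehnder theorem and a Conley theorem.

\begin{cor}\label{cor:main}
Let $\psi_t$ be as in Theorem \ref{thm:kahler} or Theorem \ref{thm:quadratic}, with flux $[\theta]$. If
\[
\#\fix_0(\psi_t)>\dim\hn(\theta),\qquad\text{or if}\qquad \hn_j(\theta)\neq0\ \text{ for some } j\neq n,
\]
then $\psi_t$ has infinitely many contractible periodic points.
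\end{cor}

\subsection{Pseudotranslations}
Maps that attain the Novikov bound along a sequence of iterates are called \emph{pseudotranslations} in \cite{ABF24}, where it is shown, on rational Calabi--Yau manifolds, that their homologically visible fixed points have zero mean index. This leaves the Conley--Zehnder index undetermined as soon as $n\geq3$. Our third result determines it when the bound is attained by all iterates. It holds for every symplectically aspherical manifold and every flux.

\begin{thm}\label{thm:pseudo}
Let $\psi_t$ be a strongly nondegenerate symplectic isotopy of a closed symplectically aspherical manifold, with arbitrary flux $[\theta]$. If $\psi_t$ has exactly $\dim\hn(\theta)$ contractible periodic points, then it satisfies {\rm(ii)} in Definition \ref{def:dichotomy}. In particular, $\hn_j(\theta)=0$ for all $j\neq n$, and $(-1)^n\chi(M)\geq0$.
\end{thm}

\begin{remark}
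These theorems do not answer the question of \cite{ABF24} in full generality. They say nothing about degenerate maps, and the proof of Theorem \ref{thm:kahler} does not decide whether a given irrational class lies in $\cR$. Both alternatives of the dichotomy occur; see Section \ref{sec:examples}.
\end{remark}

\subsection{Proof overview}
We divide the action of a $k$-periodic orbit by $k$. On a symplectically aspherical manifold, the Floer--Novikov complexes of all iterates are then homotopy equivalent over one Novikov ring, and the $\Z/p$-equivariant pair-of-pants product of Seidel \cite{Sei15} and Shelukhin--Zhao \cite{ShZ21} becomes \emph{linear} over that ring. When no new orbits appear, it is a matrix whose leading term is diagonal in the basis of fixed points. A fixed point with zero mean index and non-zero Conley--Zehnder index has iterates for which the index changes sign. We exploit this in three ways.

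For Theorem \ref{thm:pseudo}, a change of sign increases the valuation of a minor of the matrix. Continuation maps are defined over $\Z$, so these valuations can be compared in two different characteristics. The contradiction comes from the two routes from an iterate $k$ to the iterate $p\ell k$.

For the other two theorems, we first show that each change of sign lengthens the shortest bar. In Theorem \ref{thm:quadratic} this makes the bars so long that the complexes of two consecutive iterates become isomorphic. The distance between their action filtrations then decreases under iteration more often than discreteness allows. In Theorem \ref{thm:kahler} the bars are bounded, and we show that their lengths become asymptotically discrete as the flux approaches a rational class. A Baire argument then reduces the statement to Theorem \ref{thm:pseudo}.

Several tools come from earlier work. Bar lengths were compared through the equivariant product in \cite{She22}, and the persistence of the shortest differential was observed, for $p=2$, in \cite{CGG22}. The change of sign is a form of the index recurrence of \cite{LZ02,GG20}. Changing the flux in small steps is the method of \cite{LO95,Ono06}, and absorbing a quadratic isoperimetric term by a slow homotopy is an idea used in \cite{FMP12}.

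\section{Preliminaries}

\subsection{Novikov coefficients and bars}\label{sec:bars}
For $R=\Z$, $\Q$ or $\F_p$, let
\[
\Lambda_R=\Big\{\sum a_iT^{\lambda_i}\ \Big|\ a_i\in R,\ \lambda_i\in\R,\ \lambda_i\to+\infty\Big\}.
\]
The valuation $v$ of a series is its lowest exponent, and that of a matrix is the least valuation of an entry. We write $\Lambda^0=\{v\geq0\}$ and $\fm=\{v>0\}$, and $A\equiv B \bmod T^c$ means $v(A-B)\geq c$.

Let $R$ be a field, and let $(C,d)$ be a complex over $\Lambda_R$ with a finite homogeneous basis in which $v(d)>0$. After a graded change of basis over $\Lambda^0$, it is the direct sum of a complex with zero differential and of \emph{elementary complexes} $x\mapsto T^\beta y$. The numbers $\beta$ are the \emph{bar lengths} \cite{UZ16}, and the shortest is $v(d)$. They are found in increasing order by Gaussian elimination. An entry $d_{yx}$ of least valuation splits off an elementary complex, and leaves on the other generators the differential
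\begin{equation}\label{eq:schur}
d_{y'x'}-d_{y'x}\,d_{yx}^{-1}\,d_{yx'}.
\end{equation}

We call a chain map $f$ a \emph{$\delta$-equivalence} if it has a homotopy inverse $g$ such that $v(f),v(g)\geq-\delta$ and the two homotopies have valuation at least $-2\delta$. By the stability theorem of \cite{UZ16}, the decreasing lists of bar lengths of $\delta$-equivalent complexes, completed by zeros, differ termwise by at most $4\delta$.

\subsection{The Floer--Novikov complex}
Fix a closed $1$-form $\theta$ and a primitive $h$ of it on the universal cover $\wt M$. By a \emph{Hamiltonian} we mean a function
\[
H_t=\rho(t)h+F_t,\qquad t\in\R/L\Z,
\]
where $F_t$ is a function on $M$ and the \emph{weight} $\kappa=\int_0^L\rho\,dt$ is positive. Its vector field $X_t$ generates a symplectic isotopy of $M$ with flux $\kappa[\theta]$. Up to homotopy with fixed endpoints, every isotopy with flux $[\theta]$ arises in this way, with $L=1$ and $\rho\equiv1$; see \cite[Lemma 2.1]{LO95}. The iterate $H^k$ is the same function on $\R/kL\Z$. From now on, \emph{orbit} means contractible closed orbit.

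The \emph{normalized action} of a loop $\gamma$ in $\wt M$ is
\[
a_H(\gamma)=\frac1\kappa\Big(\int_0^L H_t(\gamma(t))\,dt-\area(\gamma)\Big).
\]
It satisfies $a_{H^k}(\gamma^k)=a_H(\gamma)$. Moreover, $a_H(g\gamma)=a_H(\gamma)+\theta(g)$ for $g\in\pi_1(M)$, whatever the weight.

For nondegenerate $H$, let $C(H;R)$ be the free $\Lambda_R$-module on the orbits, graded by $|x|=n+\cz(x)$. We use cohomological conventions: Floer trajectories increase the action, and $|x|$ is the Morse index when $H$ is small and autonomous. The differential $d$ counts a rigid trajectory whose lift runs from $\wt x$ to $\wt y$ with the coefficient $\pm T^{a_H(\wt y)-a_H(\wt x)}$. The exponent is the energy divided by $\kappa$. The bar lengths do not depend on the almost complex structure or on the parametrization of time. We set
\[
b_p(H)=v(d)\in(0,\infty]\quad\text{computed in } C(H;\F_p).
\]
By \cite[Theorem 3.1]{LO20}, in the graded form given in \cite[Section 2.4]{ABF24},
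\begin{equation}\label{eq:LO}
\dim \h^j(C(H;\Q))=\dim\hn_j(\theta).
\end{equation}
These numbers do not change when $\theta$ is multiplied by a non-zero constant, and their alternating sum is $\chi(M)$.

\subsection{Mean index and Conley--Zehnder index}\label{sec:index}
Let $x$ be a nondegenerate orbit with mean index $\Delta(x)$. Let $e^{2\pi i\alpha_{x,j}}$ be its eigenvalues of the first kind on the unit circle, listed with multiplicity. Whenever $x^k$ is nondegenerate, the iteration formula \cite{SZ92,Lon02} reads
\[
\cz(x^k)=k\Delta(x)+\sum_j\big(1-2\{k\alpha_{x,j}\}\big),
\]
where $\{\cdot\}$ is the fractional part. Given finitely many such orbits, collect all their angles in one point $\alpha$ of a torus. Let $G$ be the closure of $\Z\alpha$, and let $G^*\subset G$ be the set of points with no zero coordinate. Then
\begin{equation}\label{eq:index}
|x^k|=n+k\Delta(x)+\nu_x(k\alpha),
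\end{equation}
where $\nu_x$ is a continuous \emph{odd} function on $G^*$ and $|\nu_x|\leq n$.

We will often use the following fact: if $U$ is a non-empty open subset of a torus, then $qU$ is the whole torus for all large integers $q$.

Call two iterates $k,k'$ \emph{opposed} if all $x^k$ and $x^{k'}$ are nondegenerate and there is no pair of orbits $x,y$ with $|y^k|-|x^k|=|y^{k'}|-|x^{k'}|=1$.

\begin{lem}\label{lem:opposed}
Let $m$ be the number of components of $G$, and let $p\equiv-1\bmod m$ be a prime. There is $r\geq1$ such that for every $I$ there is $k$ with the following properties: all $x^{p^tk}$, $t\geq0$, are nondegenerate, and $p^{ri}k$ and $p^{r(i+1)}k$ are opposed for $0\leq i<I$. If $m=1$ and $O\subset G$ is open and non-empty, we may also require that $p^tk\alpha\in O$ for some $t\geq rI$.
\end{lem}

\begin{proof}
Let $G_0$ be the identity component. Choose an open neighborhood $U\subset(\alpha+G_0)\cap G^*$ of $\alpha$ on which $|\nu_x-\nu_x(\alpha)|<1/4$ for all $x$. For large odd $r$ we have $p^rU=-\alpha+G_0\supset-U$. Hence the open set
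\[
W=\{\xi\mid p^{ri}\xi\in(-1)^iU\text{ for }0\leq i\leq I\}
\]
is non-empty. For the last assertion, choose $t\geq rI$ with $p^tW=G$, and shrink $W$ so that $p^tW\subset O$. There are arbitrarily large $k\equiv1\bmod m$ with $k\alpha\in W$. The rational coordinates of $\alpha$ have order dividing $m$, so all $x^{p^tk}$ are nondegenerate.

Suppose that $|y^{k'}|-|x^{k'}|=1$ with $k'=p^{ri}k$. If $k$ is large, \eqref{eq:index} forces $\Delta(x)=\Delta(y)$. It follows that $(-1)^i(\nu_y-\nu_x)(\alpha)>1/2$. This cannot hold for two consecutive values of $i$.
\end{proof}

\subsection{Homotopy maps}\label{sec:homotopy}
Fix an odd prime $p$. We consider three domains: the cylinder $Z=\R\times\R/L\Z$, its connected $p$-fold cover $Z_p$, and the pair of pants $S_p$. The last is the cyclic $p$-fold cover of $Z$ branched at one point over $s=0$, with $p$ cylinders over $s<0$ and one over $s>0$.

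Let $H^\sigma$, $\sigma\in[0,1]$, be a path of Hamiltonians on a fixed circle. A \emph{profile} is a function $\sigma\colon\R\to[0,1]$ that equals $0$ or $1$ near each end. On each domain we consider the Floer equation for the pullback of $H^{\sigma(s)}$, with almost complex structures taken from a fixed compact set. A solution $u$ with contractible ends lifts to $\wt M$. Its slice $u_s$ consists of one loop or of $p$ loops, and we let $a(u_s)$ be the average of their normalized actions. The \emph{exponent}
\[
e(u)=a(u_{+\infty})-a(u_{-\infty})
\]
does not depend on the lift, and it is additive under gluing. Let $q\in\{1,p\}$ be the degree of the domain, let $\|\cdot\|$ be the $L^2$-norm on the slice, and let $E(u)=\int\|\partial_su\|^2ds$. Then
\begin{equation}\label{eq:derivative}
\frac{d}{ds}a(u_s)=\frac{\|\partial_su\|^2}{q\kappa}+\sigma'(s)\,(\partial_\sigma a)(u_s),
\qquad \|\partial_su\|=\|\partial_tu-X\|.
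\end{equation}

\begin{definition}
The path is \emph{tame with shift $\delta$} (for the prime $p$) if there is $c>0$ such that
\[
e(u)\geq cE(u)-V\delta
\]
for all solutions on the three domains and all profiles with $|\sigma'|\leq c$ and total variation $V\leq2$.
\end{definition}

For a tame path, a bound on the exponent gives a bound on the energy. There are no holomorphic spheres. Hence, when the endpoints are nondegenerate, counting solutions on $Z$ with the coefficients $\pm T^{e(u)}$ defines the usual continuation maps and homotopies. We obtain a $\delta$-equivalence
\[
f\colon C(H^0;\Z)\to C(H^1;\Z).
\]
Shifts add under composition.

The next estimate is essentially due to L\^e and Ono \cite{LO95}.

\begin{lem}\label{lem:length}
Let $H$ be nondegenerate, and let $g$ be a primitive on $\wt M$ of a closed $1$-form. There is $C$ with the following property. Along any solution on $Z$ of a Floer equation whose vector fields are sufficiently $C^0$-close to that of $H$, the mean value of $g$ over $u_s$ varies by at most $C(1+E(u))$. If $H^p$ is nondegenerate, the same holds on $Z_p$ and $S_p$.
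\end{lem}

\begin{proof}
Subtract from $g$ a periodic time-dependent function on $M$, so as to obtain $g_t$ with $dg_t=0$ near the time-$t$ positions of the finitely many orbits. The derivative in $s$ of the mean of $g_t$ is at most $C\|\partial_su\|$. By the Arzel\`a--Ascoli theorem there is $c>0$ such that $\|\partial_su\|\leq c$ forces each loop of $u_s$ to be uniformly close to an orbit. In that case the derivative vanishes. So it is always at most $Cc^{-1}\|\partial_su\|^2$.
\end{proof}

\begin{lem}\label{lem:tame}
The following paths are tame.
\begin{enumerate}[label=(\alph*)]
\item $H+\sigma F$, where $F_t$ is a function on $M$. The shift is $\kappa^{-1}\int\max|F_t|\,dt$.
\item $H+\sigma\tau(t)h$, where $H^p$ is nondegenerate and $\max|\tau|$ is sufficiently small.
\item Assume \eqref{eq:quadratic}. Let $H$ have $L=\kappa=1$ and vanish for $t$ near $0$. On $\R/(k+1)\Z$, let $K^\sigma_t=H_t$ for $t\in[0,k]$ and $K^\sigma_t=\sigma H_t$ for $t\in[k,k+1]$. Then the $q$-th iterate of $K^\sigma$ is tame with shift $q\delta$, where $\delta$ depends on $H$ and $p$, but not on $k$ or $q$.
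\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows at once from \eqref{eq:derivative}.

(b) Adding a constant to $h$ adds the same constant to all normalized actions, so we may assume $a(u_{-\infty})=0$. The mean of $h$ over $u_{-\infty}$ is then bounded. By Lemma \ref{lem:length}, its mean over any slice is at most $C(1+E)$ in absolute value. On each loop of the slice, $h$ oscillates by at most $C(1+\|\partial_su\|)$. Let $\kappa_+$ be the weight at the positive end. The energy identity for the unnormalized action gives, when $|\sigma'|\leq1$,
\[
q\kappa_+e(u)=E+\int\sigma'(s)\int_{u_s}\tau h\,dt\,ds\geq E-C\max|\tau|\,(V+E).
\]
This proves the claim for small $\tau$.

(c) The $q$-th iterate has weight $\kappa=q(k+\sigma)$ and period at most $2\kappa$. For a loop $\gamma$ of this period and of length $l$,
\[
\partial_\sigma a(\gamma)=\frac1\kappa\int_A H_t(\gamma)\,dt-\frac q\kappa\,a(\gamma),
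\]
where $A$ is a union of $q$ unit intervals. This expression does not change when a constant is added to $h$, so assume $h(\gamma(0))=0$. Then $|H_t(\gamma)|\leq C(1+l)$, and \eqref{eq:quadratic} gives $|a(\gamma)|\leq C(1+l+l^2/\kappa)$. Also $l^2\leq C\kappa^2+C\kappa\|\dot\gamma-X\|^2$. Therefore
\[
|\partial_\sigma a(\gamma)|\leq Cq\,(1+l^2/\kappa^2)\leq C'q\,\big(1+\kappa^{-1}\|\dot\gamma-X\|^2\big),
\]
with $C'$ independent of $k$ and $q$. Apply this to each loop of a slice, with $q$ or $pq$ as appropriate. If $|\sigma'|$ is small, the last term is absorbed by half of the first term in \eqref{eq:derivative}. Integrating gives the claim with $\delta=pC'$.
\end{proof}

\begin{cor}\label{cor:chain}
Let $H,H'$ be Hamiltonians on the same circle, all of whose iterates are nondegenerate. Given finitely many iterates and finitely many odd primes, one can join $H$ to $H'$ by a finite chain of paths whose given iterates are tame for the given primes. At the junctions, any prescribed finite set of iterates can be taken nondegenerate. In particular, $C(H;\Z)$ and $C(H';\Z)$ are homotopy equivalent.
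\end{cor}

\begin{proof}
Join $\rho$ to $\rho'$ linearly. For each point $\rho''$ of the segment, choose $F$ so that the required iterates of $\rho''h+F$ are nondegenerate. Lemma \ref{lem:tame}(b) applies to a neighborhood of $\rho''$. Pass to a finite subcover, and change $F$ at points of the overlaps by Lemma \ref{lem:tame}(a).
\end{proof}

After rescaling time, this applies to any two iterates of a strongly nondegenerate Hamiltonian.

\section{The equivariant pair-of-pants product and prime iterates}

In this section $p$ is an odd prime and the ground field is $\F_p$.

\subsection{Tate complexes}\label{sec:tate}
Suppose that $H^p$ is nondegenerate. Let $C'(H)$ be the complex $C(H)$ with all exponents divided by $p$. Let $\wh K(H)$ be the Tate complex of $\Z/p$ with coefficients in $C'(H)^{\otimes p}$. As a module, it is $\bigoplus_{i\in\Z}C'(H)^{\otimes p}\otimes e_i$, with $|e_i|=i$. We use the following constructions and results of \cite{Sei15,ShZ21}; see also \cite{She22}.

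\begin{enumerate}[label=(P\arabic*)]
\item There is a Tate--Floer complex $\wh C(H^p)=\bigoplus_{i\in\Z}C(H^p)\otimes e_i$. Its differential $\wh d$ sends $x\otimes e_i$ to $\pm dx\otimes e_i$ plus terms involving $e_{i'}$ with $i'>i$.
\item The equivariant pair-of-pants product is a chain map $\cP\colon\wh K(H)\to\wh C(H^p)$.
\item Consider a tame path with shift $\delta$. Let $f$ be its continuation map and $f^{(p)}$ that of its $p$-th iterate. There is an equivariant continuation map $\wh f$, which sends $x\otimes e_i$ to $f^{(p)}x\otimes e_i$ plus terms with $i'>i$. The maps $\wh f\circ\cP$ and $\cP\circ f^{\otimes p}$ are chain homotopic, where $f$ acts on $C'$ with its exponents divided by $p$. Both $\wh f$ and the homotopy have valuation at least $-\delta$.
\item For an orbit $x$ of $H$, the local product, which counts the solutions that stay near $x$, is an isomorphism from the Tate cohomology of the line spanned by $x^{\otimes p}$ to the local Tate--Floer cohomology of $x^p$. Both have rank one in each degree.
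\end{enumerate}

Let us explain why these apply with non-zero flux. The maps in (P1)--(P3) count solutions on $Z_p$ and $S_p$, in families parametrized by Morse trajectories on $S^\infty$. Here each solution is counted with the factor $T^{e(u)}$. The homotopy in (P3) comes from translating the profile across the branch point. Transversality and gluing are unaffected by the flux. Compactness needs the absence of holomorphic spheres and a bound on the energy in terms of the exponent, and these follow from asphericity and tameness. Statement (P4) is the local isomorphism theorem of \cite{ShZ21}. It applies because the isotopy is Hamiltonian on $\wt M$.

Transversality on $S_p$ requires an inhomogeneous perturbation. Our complexes are $\Z$-graded and of finite rank, so only finitely many dimensions of parameter spaces occur. Hence the resulting error in the energy estimates can be made as small as we like. We absorb it into $\delta$, and into the constant of the next lemma.

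\subsection{Crossing energy}
We need the usual crossing energy bound, uniformly under perturbation.

\begin{lem}\label{lem:crossing}
Let $X_t$ be a periodic vector field of class $C^1$, and let $x$ be an orbit such that $x^p$ is nondegenerate. There is $\eps_0>0$ with the following property, for every Hamiltonian whose vector field is sufficiently $C^1$-close to $X_t$. Let $\wt x$ be a lift of the orbit that continues $x$. Consider a lifted solution of the $s$-independent equation that converges to $\wt x$ or $\wt x^p$ at an end of $Z$ or $Z_p$, or at the positive end of $S_p$. If some end converges to a lifted orbit other than $\wt x$ or $\wt x^p$, then the energy is at least $\eps_0$.
\end{lem}

\begin{proof}
By nondegeneracy there is $r>0$ such that, for all nearby vector fields, every other lifted orbit of period $L$ or $pL$ is at $L^2$-distance more than $3r$ from $\wt x$ or $\wt x^p$, respectively. By the Arzel\`a--Ascoli theorem there is $c>0$ such that, for all sufficiently close vector fields, $\|\partial_tu-X\|\geq c$ on every slice whose $L^2$-distance from $\wt x$ lies in $[r,2r]$. This distance is continuous in $s$, also at the branch point, and it crosses $[r,2r]$. On the set of such $s$ we get $\int\|\partial_su\|^2\geq c\int\|\partial_su\|$. The last integral is at least a fixed multiple of $r$.
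\end{proof}

\subsection{The product as a matrix}
Call $H$ \emph{$p$-stable} if $H^p$ is nondegenerate and its orbits are exactly the iterates $x^p$ of the orbits of $H$. In this case, the degree $m$ part of $\wh C(H^p)$ has the basis $x^p\otimes e_{m-|x^p|}$, indexed by the orbits of $H$. Let $\wh d_m$ be the matrix of $\wh d$ from degree $m$ to degree $m+1$. By (P1),
\begin{equation}\label{eq:dhat}
(\wh d_m)_{yx}=\pm\, d_{y^px^p}\quad\text{when } |y^p|=|x^p|+1.
\end{equation}
Between two $p$-stable Hamiltonians, we also write $\wh f$ for the matrix of the equivariant continuation map in degree zero. By (P3), it is \emph{block triangular}: it does not increase the degree $|x^p|$, and its degree-preserving part is $f^{(p)}$.

\begin{prop}\label{prop:matrix}
Let $H$ be $p$-stable, with differential $d$.
\begin{enumerate}[label=(\alph*)]
\item There are $\eps>0$, matrices $\Pi_m$ that are invertible over $\Lambda^0$ and diagonal modulo $T^\eps$, and invertible diagonal matrices $D_m$ over $\F_p$, such that
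\[
\wh d_m\,\Pi_m=\Pi_{m+1}\,d\,D_m .
\]
One can take $\eps=\eps_0/p\kappa$, where $\eps_0$ satisfies Lemma \ref{lem:crossing} for all orbits of $H$.
\item Let $H'$ be $p$-stable and joined to $H$ by a chain of tame paths with total shift $\delta$. Put $b=\min\{b_p(H),b_p(H')\}$. Then
\[
\wh f\,\Pi_0\equiv\Pi_0'\,f \mod T^{\,b/p-\delta},
\]
with equality if $b=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We work over $\Lambda^0$. Put $c=b_p(H)/p$, so that $c\geq\eps$. If $c=\infty$, no reduction is made below.

Modulo $T^c$ the differential of $C'(H)$ vanishes. The group permutes freely the tensors of basis elements that are not $p$-th powers. Hence the degree $m$ cohomology of $\wh K(H)/T^c$ is free on the classes $x^{\otimes p}\otimes e_{m-p|x|}$. For a homogeneous element $w=\sum w_x(T^{1/p})\,x$, we have in Tate cohomology
\begin{equation}\label{eq:frobenius}
[w^{\otimes p}]=\sum w_x(T^{1/p})^p\,[x^{\otimes p}]=\sum w_x(T)\,[x^{\otimes p}].
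\end{equation}
This identifies that cohomology with $C(H)/T^c$, linearly and compatibly with all graded linear maps.

Decompose $C(H)$ as in Section \ref{sec:bars}. Then $C'(H)^{\otimes p}$ is the sum of the $p$-th powers of the summands and of an induced complex, whose Tate complex is contractible. The $p$-th power of $x\mapsto T^{\beta/p}y$ consists of the two lines spanned by $x^{\otimes p}$ and $y^{\otimes p}$, with free $\Lambda^0[\Z/p]$-modules in between. Contracting these leaves, in each degree, a differential $x^{\otimes p}\mapsto \lambda T^\beta y^{\otimes p}$. The constant $\lambda\in\F_p$ depends only on the degrees. It is non-zero because the complex is acyclic once $T$ is inverted.

So $\wh K(H)$ is homotopy equivalent to the complex that has one copy of $C(H)$ in each degree $m$ and differential $dD_m$, where $D_m$ is a non-zero scalar on each graded piece. Modulo $T^c$, this equivalence induces the identification \eqref{eq:frobenius}. Let $\Pi_m$ be its composition with $\cP$. The identity in (a) says that this composition is a chain map.

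By Lemma \ref{lem:crossing}, a solution counted by $\wh d$ or $\cP$ either has exponent at least $\eps$, or has all its ends at one lifted orbit. In the second case it has exponent zero and is local. Thus $\wh d\equiv0\bmod T^\eps$, and (P4) shows that $\Pi_m$ is diagonal and invertible modulo $T^\eps$. This proves (a).

For (b), multiply the homotopy of (P3) by $T^\delta$, reduce modulo $T^{b/p}$, and pass to cohomology in degree zero. By (a), the differentials $\wh d$ vanish in this quotient. By \eqref{eq:frobenius}, the map $T^\delta f^{\otimes p}$ induces $T^\delta f$. Hence $T^\delta\wh f\,\Pi_0\equiv T^\delta\Pi'_0f\bmod T^{b/p}$.
\end{proof}

\begin{cor}\label{cor:growth}
Suppose that $H,H^p,\dots,H^{p^{r-1}}$ are $p$-stable, with a common constant $\eps$ in Proposition \ref{prop:matrix}. Then $b_p(H^{p^t})$ is nondecreasing for $0\leq t\leq r$. If the iterates $1$ and $p^r$ are opposed, then $b_p(H^{p^r})\geq b_p(H)+\eps$.
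\end{cor}

\begin{proof}
By Proposition \ref{prop:matrix}(a), the matrices $\wh d_0$ and $d$ agree modulo $T^{b_p(H)+\eps}$, up to multiplying rows and columns by units of $\Lambda^0$. By \eqref{eq:dhat} we get $b_p(H^p)\geq b_p(H)$. Moreover, if an entry of the differential of $H^p$ has valuation less than $b_p(H)+\eps$, then the corresponding entry for $H$ has the same valuation. The same holds at each step.

If $b_p(H^{p^r})<b_p(H)+\eps$, then an entry of least valuation for $H^{p^r}$ descends step by step to a non-zero entry for $H$. Its two orbits have index difference one in both complexes, so the iterates are not opposed.
\end{proof}

\section{Proofs}

\subsection{A common reduction}\label{sec:reduction}
Let $\psi_t$ be strongly nondegenerate, with a finite number $N$ of contractible periodic points. Pass to an iterate, generated by a Hamiltonian $H$ with $L=\kappa=1$, for which all of these points are contractible fixed points and the group $G$ of Section \ref{sec:index} is connected. Then every $H^k$ is $p$-stable for every odd prime $p$, and $G^*$ is open and of full measure in $G$. It is enough to prove that
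\begin{equation}\label{eq:goal}
\Delta(x)=0\quad\text{and}\quad\nu_x\equiv0\qquad\text{for all orbits } x \text{ of } H.
\end{equation}
Indeed, \eqref{eq:LO} then shows that $\hn(\theta)$ is concentrated in degree $n$ and has dimension $N=(-1)^n\chi(M)$. The complex of any iterate of the original isotopy has at most $N$ generators and has this cohomology. So it has exactly $N$ generators, all of degree $n$. This is (ii) in Definition \ref{def:dichotomy}.

Suppose that all mean indices vanish but \eqref{eq:goal} fails. By \eqref{eq:index} and density, the functions $\nu_x$ are integer-valued, hence locally constant on $G^*$. Put
\[
S(\xi)=\{x\mid\nu_x(\xi)>0\},
\]
so that $S(k\alpha)$ is the set of generators of $C(H^k)$ of degree greater than $n$. Since the $\nu_x$ are odd, there is a non-empty open set $U\subset G^*$ such that $S$ is constant on $U$ and on $-U$, with different values. For every large prime $p$, the open sets
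\begin{equation}\label{eq:V}
V_\pm=\{\xi\in U\mid p\xi\in\pm U\}
\end{equation}
are both non-empty.

\subsection{Proof of Theorem \ref{thm:pseudo}}
By hypothesis and \eqref{eq:LO}, the differential of $C(H^k;\Z)$ vanishes for every $k$. All generators therefore have degree in $[0,2n]$, and all mean indices vanish.

Suppose that \eqref{eq:goal} fails. Fix an odd prime $p$ as in \eqref{eq:V}, and then a prime $\ell>p$ with $\ell V_+=\ell V_-=G$. By density there are positive integers $k,k'$ such that
\[
k\alpha\in V_+,\quad \ell k\alpha\in V_+,\qquad k'\alpha\in V_-,\quad \ell k'\alpha\in V_+ .
\]
Of the eight points $qk\alpha$ and $qk'\alpha$ with $q\in\{1,p,\ell,p\ell\}$, the point $pk'\alpha$ lies in $-U$ and the other seven lie in $U$.

For an odd prime $r$ and an integer $j\geq1$, take the matrix $\Pi_0$ of Proposition \ref{prop:matrix} for $H^j$ in characteristic $r$. Let $\mu_r(j)\in[0,\infty]$ be the valuation of its minor with columns $S(j\alpha)$ and rows $S(rj\alpha)$. These two sets have the same size by \eqref{eq:LO}. Since $\Pi_0$ is diagonal and invertible modulo $\fm$,
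\begin{equation}\label{eq:mu}
\mu_r(j)=0\iff S(j\alpha)=S(rj\alpha).
\end{equation}

By Corollary \ref{cor:chain}, join $H^k$ to $H^{k'}$ by a chain whose iterates of orders $1,p,\ell,p\ell$ are tame for both primes. Let $f^{(q)}$ be the continuation map over $\Z$ of the $q$-th iterate of the chain. It is a homotopy equivalence between complexes with zero differential, so it is a graded isomorphism. The determinant of its part in degrees greater than $n$ is a unit of $\Lambda_\Z$, and thus has leading coefficient $\pm1$. Hence the valuation $w(q)$ of this determinant \emph{is the same in every characteristic}.

Let $(q,r)$ be one of $(1,p)$, $(1,\ell)$, $(p,\ell)$, $(\ell,p)$. In characteristic $r$, Proposition \ref{prop:matrix}(b) gives $\wh f\,\Pi_0=\Pi_0'f^{(q)}$. Restrict this identity to source degrees greater than $n$, and project to target degrees greater than $n$. The matrix $\wh f$ does not increase degrees and has degree-preserving part $f^{(qr)}$. Taking determinants, we find
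\[
w(qr)+\mu_r(qk)=\mu_r(qk')+w(q).
\]
By \eqref{eq:mu}, $\mu_r(qk)=0$ in all four cases. Adding along the two routes from $1$ to $p\ell$ gives
\[
\mu_p(k')+\mu_\ell(pk')=w(p\ell)-w(1)=\mu_\ell(k')+\mu_p(\ell k').
\]
By \eqref{eq:mu}, the left-hand side is positive and the right-hand side is zero. This contradiction proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:quadratic}}
We begin with linear algebra over $\Lambda_{\F_p}$. Row and column operations over $\Lambda^0$ bring an invertible matrix $A$ to the form $\mathrm{diag}(T^{\lambda_1},T^{\lambda_2},\dots)$ with $\lambda_1\leq\lambda_2\leq\cdots$. Here $\lambda_1+\dots+\lambda_s$ is the least valuation of a minor of size $s$. Put
\[
Q(A)=\sum\lambda_i^2.
\]
The following is a form of the classical convexity inequality for elementary divisors.

\begin{lem}\label{lem:triangular}
Let $W=\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$ with $A$ and $D$ invertible. Then $Q(W)\geq Q(A)+Q(D)$. If equality holds, there are matrices $X,Y$ over $\Lambda^0$ with
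\[
W=\begin{pmatrix}1&Y\\0&1\end{pmatrix}\begin{pmatrix}A&0\\0&D\end{pmatrix}\begin{pmatrix}1&X\\0&1\end{pmatrix}.
\]
\end{lem}

\begin{proof}
We may assume that $A=\mathrm{diag}(T^{a_i})$ and $D=\mathrm{diag}(T^{d_j})$. Let $\lambda'_1\leq\lambda'_2\leq\cdots$ list the $a_i$ and $d_j$ together, and let $\lambda_i$ be the exponents of $W$. Principal minors show that $\sum_{i\leq s}\lambda_i\leq\sum_{i\leq s}\lambda_i'$, with equality for the full sum. By Karamata's inequality $\sum\lambda_i^2\geq\sum(\lambda_i')^2$, with equality only if $\lambda=\lambda'$.

Suppose that $v(B_{ij})<t=\min\{a_i,d_j\}$ for some $i,j$. Let $I$ be the set of diagonal positions with exponent less than $t$. The minor with rows $I\cup\{i\}$ and columns $I\cup\{j\}$ is $\pm B_{ij}$ times the product of the diagonal entries in $I$. Its valuation is less than $\lambda'_1+\dots+\lambda'_{|I|+1}$, so $\lambda\neq\lambda'$. Thus equality forces $v(B_{ij})\geq\min\{a_i,d_j\}$ for all $i,j$. This means that $B=AX+YD$ with $X,Y$ over $\Lambda^0$.
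\end{proof}

Now let $H$ be as in Section \ref{sec:reduction}, reparametrized to vanish near $t=0$. By hypothesis, the group $\Gamma=\theta(\pi_1(M))\subset\R$ is discrete. Let $a_x$ be the normalized action of a lift of $x$. In any differential or continuation map between iterates of $H$, the exponents of the entry from $x$ to $y$ lie in $a_y-a_x+\Gamma$.

\medskip
\noindent\textbf{Step 1: long bars.} Let $p$ be an odd prime and let $O\subset G$ be open and non-empty. We claim that $b_p(H^k)$ is unbounded, or infinite, on the set of $k$ with $k\alpha\in O$. Take the iterates given by Lemma \ref{lem:opposed}. By Corollary \ref{cor:growth}, $b_p$ is nondecreasing along them, and it increases strictly $I$ times unless it becomes infinite. Its finite values lie in the closed discrete set $\bigcup_{x,y}(a_y-a_x+\Gamma)$. Since $I$ is arbitrary, the claim follows.

\medskip
\noindent\textbf{Step 2: the mean indices vanish.} The endpoints of the path $K^\sigma$ of Lemma \ref{lem:tame}(c) are $H^k$, up to reparametrization, and $H^{k+1}$. Its $q$-th iterate gives a $q\delta$-equivalence
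\[
f^{(q)}\colon C(H^{qk};\F_p)\to C(H^{q(k+1)};\F_p).
\]
Suppose that $b_p(H^{qk})>2q\delta$, and let $g$ be the homotopy inverse. The chain homotopy formula gives $gf^{(q)}\equiv1\bmod\fm$. Both complexes have rank $N$, so $f^{(q)}$ is a graded isomorphism, and
\begin{equation}\label{eq:iso}
v\big((f^{(q)})^{\pm1}\big)\geq-q\delta,\qquad b_p(H^{q(k+1)})\geq b_p(H^{qk})-2q\delta .
\end{equation}
Apply this repeatedly with $q=1$. By Step 1, for every $m$ there is $k$ such that $C(H^k)$ and $C(H^{k+m})$ have the same rank in each degree. Let $\Delta_+$ be the largest mean index. By \eqref{eq:index}, the top degrees of these complexes are within $n$ of $n+k\Delta_+$ and $n+(k+m)\Delta_+$, respectively. Thus $m|\Delta_+|\leq2n$ for all $m$, and $\Delta_+=0$. The same argument applies to the smallest mean index.

\medskip
Suppose now that \eqref{eq:goal} fails. Fix $p$ as in \eqref{eq:V}, and put
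\[
c(\xi)=\#\big(S(\xi)\setminus S(p\xi)\big).
\]
This function is locally constant on an open set of full measure. It vanishes on $V_+$. It is positive on $V_-$ provided that $S$ is non-empty on $U$, which we arrange by exchanging $U$ and $-U$ if necessary.

\medskip
\noindent\textbf{Step 3: the distance decreases.} Fix $J$, and suppose that $b_p(H^k)$ is sufficiently large in terms of $J$, $p$ and $\delta$. Write $f_j=f^{(p^j)}$. We claim that, for $0\leq j<J$,
\begin{equation}\label{eq:decrease}
Q(f_{j+1})\leq Q(f_j),\quad\text{with equality only if}\quad c(p^jk\alpha)=c(p^j(k+1)\alpha).
\end{equation}
By \eqref{eq:iso} and Corollary \ref{cor:growth}, the shortest bars of all $H^{p^jk}$ and $H^{p^j(k+1)}$ are at least $b_p(H^k)-2\delta$. So $f_0,\dots,f_J$ are isomorphisms satisfying \eqref{eq:iso}, and Proposition \ref{prop:matrix}(b) gives
\[
\Pi':=\wh f\,\Pi_0\,f_j^{-1}\equiv\Pi_0'\mod\fm .
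\]
Thus $\wh f=\Pi'f_j\Pi_0^{-1}$, where $\Pi_0$ and $\Pi'$ are invertible over $\Lambda^0$ and diagonal modulo $\fm$. In particular $Q(\wh f\,)=Q(f_j)$.

Split the bases of $C(H^{p^{j+1}k})$ and $C(H^{p^{j+1}(k+1)})$ into degrees $\leq n$ and degrees $>n$. Then $\wh f=\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)$, where $A$ and $D$ are block triangular with the graded pieces of $f_{j+1}$ on the diagonal. Repeated use of Lemma \ref{lem:triangular} gives
\[
Q(f_j)=Q(\wh f\,)\geq Q(A)+Q(D)\geq Q(f_{j+1}).
\]

Suppose that equality holds. By Lemma \ref{lem:triangular}, $\wh f=U_Y\,\mathrm{diag}(A,D)\,U_X$, with $U_X$ and $U_Y$ block upper unipotent over $\Lambda^0$. Let $\pi$ and $\pi'$ be the projections onto degrees $>n$ in the source and the target of $f_j$. Since $\pi'f_j=f_j\pi$, the matrix $\mathrm{diag}(A,D)$ conjugates
\[
P=U_X\Pi_0\,\pi\,\Pi_0^{-1}U_X^{-1}\quad\text{to}\quad P'=U_Y^{-1}\Pi'\,\pi'\,(\Pi')^{-1}U_Y .
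\]
Hence the upper left blocks of $P$ and $P'$ have the same characteristic polynomial.

Modulo $\fm$, the matrix $\Pi_0\pi\Pi_0^{-1}$ is the coordinate projection onto $S(p^jk\alpha)$. Conjugation by $U_X$ does not change its diagonal blocks. So the upper left block of $P$ reduces to a projection of rank $c(p^jk\alpha)$. In the same way, that of $P'$ reduces to a projection of rank $c(p^j(k+1)\alpha)$. The rank of a projection is the multiplicity of $1$ in its characteristic polynomial. This proves \eqref{eq:decrease}.

\medskip
\noindent\textbf{Step 4: conclusion.} The exponents $\lambda_i$ of $f_j$ are differences of valuations of minors. They therefore lie in a finite union of cosets of $\Gamma$ that does not depend on $j$ or $k$. By \eqref{eq:iso} and \eqref{eq:decrease}, $Q(f_j)\leq Q(f_0)\leq N\delta^2$. So $Q(f_j)$ takes at most $I$ values, where $I$ is independent of $k$ and $J$.

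For each $j$, translation by $p^j\alpha$ is ergodic on the torus $G$. As $c$ is not almost everywhere constant, there is a non-empty open set $O_j$ on which $c(\xi)\neq c(\xi+p^j\alpha)$. Choose $j_1<\dots<j_I$ inductively, each so large that
\[
O=\{\xi\mid p^{j_i}\xi\in O_{j_i}\text{ for }1\leq i\leq I\}
\]
remains non-empty. Put $J=j_I+1$. By Step 1, there is $k$ with $k\alpha\in O$ to which Step 3 applies. Then $Q(f_j)$ decreases strictly $I$ times, so it takes at least $I+1$ values. This contradiction proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:kahler}}
Let $J$ now denote the complex structure. We represent each flux class by its harmonic form $\theta$. It is the real part of a holomorphic form, so $\theta\circ J$ is closed and the Hessian of $h$ anticommutes with $J$. We normalize $h$ to vanish at a base point, and we write Hamiltonians as $H_t=h+F_t$ with $L=1$.

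\begin{lem}\label{lem:kahler}
Let $H$ be strongly nondegenerate. There is $R$ such that, for all $k$ and all primes $p>R$, every bar length of $C(H^k;\F_p)$ is at most $R$.
\end{lem}

\begin{proof}
Fix $k$. Choose a $C^2$-small function $g$ on $M$ such that $\theta+dg$ is a Morse form whose stable and unstable manifolds for the K\"ahler metric are transverse. Let $X$ be the vector field of $h+g$. For a contractible loop $\gamma$ of period $k$, the closed form $\theta\circ J$ integrates to zero. Hence
\begin{equation}\label{eq:kahler}
\Big|\int\langle X,\dot\gamma\rangle\,dt\Big|=\Big|\int_\gamma dg\circ J\Big|\leq C\|g\|_{C^2}\len(\gamma)^2\leq\tfrac12\|\dot\gamma\|^2
\end{equation}
if $g$ is small in terms of $k$. The first inequality follows from Stokes' theorem for short loops and is obvious for long ones. In particular, all orbits of period $k$ are constant.

A Floer trajectory $u$ thus closes up to a sphere, and
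\[
0=\Big|\int u^*\om\Big|=\Big|\iint\big(|\partial_tu|^2-\langle X,\partial_tu\rangle\big)\,dt\,ds\Big|\geq\frac12\iint|\partial_tu|^2dt\,ds .
\]
So $u$ is a gradient line.

In a parallel unitary frame along $u$, the linearized equation and its adjoint have the form $\partial_s\xi=\pm J\partial_t\xi\pm A(s)\xi$, where $A$ is the Hessian of $h+g$. For a solution $\xi$,
\[
\frac{d}{ds}\langle\xi,J\partial_t\xi\rangle_{L^2}=\pm2\|\partial_t\xi\|^2\pm2\langle A\xi,J\partial_t\xi\rangle_{L^2}.
\]
The Hessian of $h$ does not contribute to the last term, because its product with $J$ is symmetric. By Wirtinger's inequality, the Hessian of $g$ contributes at most $\|\partial_t\xi\|^2$ when $g$ is small. Hence solutions that decay at both ends, or that do not depend on $s$, are independent of $t$. So the orbits are nondegenerate, and the kernels and cokernels of the Floer operators are those of Morse theory. As in \cite{SZ92,LO95}, it follows that $C((h+g)^k)$ is the Morse--Novikov complex of $\theta+dg$. With our normalization the exponents do not depend on $k$, so this complex equals $C(h+g)$.

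By Lemma \ref{lem:tame}(a), both $C(H^k)$ and $C(H)$ are $\delta$-equivalent to this complex, with $\delta=\max|F|+1$. Finally, the bar lengths of $C(H;\F_p)$ are determined by the valuations of finitely many minors defined over $\Z$. They are therefore independent of $p$ for large $p$.
\end{proof}

For an integer $R\geq2$, let $\cB_R\subset\h^1(M;\R)$ be the set of fluxes of strongly nondegenerate Hamiltonians $H=h+F$ such that:
\begin{enumerate}[label=(B\arabic*)]
\item $\|F\|_{C^3}\leq R$, and $|\det(d\psi_x-1)|\geq1/R$ for each orbit $x$, where $\psi$ is the time-one map;
\item every orbit of every $H^k$ is an iterate of an orbit of $H$;
\item $b_p(H^k)\leq R$ for all $k$ and all primes $p>R$.
\end{enumerate}

\begin{prop}\label{prop:baire}
The closure of $\cB_R$ contains no rational class.
\end{prop}

\begin{proof}
Suppose that Hamiltonians $H_j=h_j+F_j$ satisfy (B1)--(B3) and that their fluxes converge to a rational class $[\theta_\infty]$. Its period group $\Gamma$ is discrete. By (B1), after passing to a subsequence, $F_j\to F_\infty$ in $C^2$. We may also assume that each $H_j$ has the same number $N$ of orbits, and that these converge to $N$ distinct nondegenerate orbits of $H_\infty=h_\infty+F_\infty$.

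We call these $N$ orbits \emph{old}, and we use the same word for their iterates and for their continuations to nearby Hamiltonians. The limit $H_\infty$ may have other periodic orbits, over which we have no control. Let $a_x$ be the normalized action for $H_\infty$ of a lift of the old orbit $x$. The set
\[
\cD=\bigcup_{x,y}(a_y-a_x+\Gamma)
\]
is closed and discrete.

Apply Lemma \ref{lem:opposed} to the old orbits of $H_\infty$, with a prime $p>R$ and with $I=\#(\cD\cap[0,R])+1$. Such a prime exists by Dirichlet's theorem. We obtain integers $r$ and $k_0$. Let $k$ be one of the finitely many iterates $p^tk_0$, $0\leq t\leq rI$. We claim that
\begin{equation}\label{eq:discrete}
\mathrm{dist}\big(b_p(H_j^k),\cD\big)\to0\quad\text{as } j\to\infty.
\end{equation}

By Lemma \ref{lem:crossing} there is $\eps>0$ such that, for every nondegenerate Hamiltonian near $H_\infty^k$, the rows and columns of $d$ that belong to old orbits have valuation at least $\eps$. Let $\delta<\eps/8$ be small. Choose a smooth function $F'$ on $\R/k\Z\times M$ with $\|F'-F_\infty\|_{C^2}<\delta$ such that $H'=h_\infty+F'$ is nondegenerate, and put $H_j'=h_j+F'$. For large $j$, the Hamiltonian $H'_j$ is nondegenerate, and its orbits correspond to those of $H'$. By Lemma \ref{lem:tame}(a), the complexes $C(H'_j;\F_p)$ and $C(H_j^k;\F_p)$ are $\delta$-equivalent.

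The number of orbits of $H'$ is therefore $N+2s$ for some $s$, and $C(H'_j)$ has $s$ more bars than $C(H_j^k)$. All bars of the latter have length at least $\eps$. By stability, the $s$ shortest bars of $C(H_j')$ have length at most $4\delta$, and the next length $b'_j$ satisfies
\[
|b_j'-b_p(H_j^k)|\leq4\delta.
\]

Perform $s$ steps of Gaussian elimination on $C(H'_j)$. By \eqref{eq:schur}, the old rows and columns keep valuation at least $\eps$. So no pivot involves an old orbit, and exactly the old orbits remain at the end. Let $X$ and $Y$ be the sets of columns and rows of the pivots, and let $d[Y,X]$ be the corresponding minor of the original differential. By the Schur complement formula, there are old orbits $x,y$ with
\[
b'_j=v\big(d[Y\cup\{y\},X\cup\{x\}]\big)-v\big(d[Y,X]\big).
\]
Both valuations are at most $R+4\delta(s+1)$, which is independent of $j$. Each of them is a sum of exponents of trajectories that match the columns of the minor with its rows. These trajectories thus have bounded energy.

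Apply Lemma \ref{lem:length} to a basis of harmonic forms. It shows that the mean of $h_j-h_\infty$ changes by $o(1)$ along such a trajectory, as $j\to\infty$. Hence the exponent of a trajectory from $z$ to $w$ lies within $o(1)$ of $a_{H'}(\wt w)-a_{H'}(\wt z)+\Gamma$. The contributions of $X$ and $Y$ cancel in the difference. So $b'_j$ lies within $o(1)$ of $a_{H'}(\wt y)-a_{H'}(\wt x)+\Gamma$. As $\delta\to0$, the actions of the old orbits of $H'$ tend to those of $H_\infty$. This proves \eqref{eq:discrete}.

After passing to a further subsequence, $b_p(H_j^{p^tk_0})$ converges for each $t\leq rI$. By \eqref{eq:discrete} and (B3), the limit $b(t)$ lies in $\cD\cap[0,R]$. For large $j$, the indices of these iterates of the old orbits are the same for $H_j$ and $H_\infty$. So $p^{ri}k_0$ and $p^{r(i+1)}k_0$ are opposed for $H_j$. By Lemma \ref{lem:crossing}, the constant in Corollary \ref{cor:growth} can be chosen independently of $j$. Therefore $b(0)<b(r)<\dots<b(rI)$, which contradicts the choice of $I$.
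\end{proof}

Rational classes are dense, so each $\cB_R$ is nowhere dense. Hence
\[
\cR=\h^1(M;\R)\setminus\bigcup_{R\geq2,\;k\geq1}\tfrac1k\,\overline{\cB_R}
\]
is residual. Let $\psi_t$ be strongly nondegenerate, with flux in $\cR$ and finitely many contractible periodic points. Let $H$ generate the iterate chosen in Section \ref{sec:reduction}. It satisfies (B2), and it satisfies (B1) for large $R$.

Suppose that the differential of $C(H;\Z)$ is non-zero. Then it is non-zero modulo every large prime $p$. The complexes $C(H^k;\F_p)$ all have the same rank, and they are homotopy equivalent by Corollary \ref{cor:chain}. So each of them has a bar, and Lemma \ref{lem:kahler} gives (B3) for large $R$. This contradicts the definition of $\cR$.

The differential therefore vanishes. By \eqref{eq:LO}, $\psi_t$ has exactly $\dim\hn(\theta)$ contractible periodic points, and Theorem \ref{thm:pseudo} completes the proof. \qed

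\section{Examples}\label{sec:examples}

\subsection{Flows with finitely many contractible periodic points}
Let $M$ be a symplectically aspherical K\"ahler manifold, and let $\theta$ be the real part of a holomorphic $1$-form with nondegenerate zeros. By \eqref{eq:kahler} with $g=0$, the symplectic flow of $\theta$ has no non-constant contractible closed orbit. At a zero, the linearized vector field is symmetric and invertible, so the fixed point is hyperbolic. The flow is thus strongly nondegenerate and realizes alternative (ii).

If the holomorphic cotangent bundle is globally generated, these forms represent an open and dense set of flux classes. This is the case for products of curves of positive genus and for smooth hypersurfaces in abelian varieties. So alternative (ii) cannot be removed from Theorem \ref{thm:kahler} or Theorem \ref{thm:quadratic}, in any dimension.

\subsection{Manifolds on which the number is always infinite}
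Let $M=\Sigma_1\times\dots\times\Sigma_m\times B$, where the $\Sigma_i$ are curves of genus at least two and $B$ is a fake projective plane with its complex hyperbolic metric. Then $M$ is K\"ahler and nonpositively curved, and $b_1(B)=0$. For every flux, the K\"unneth formula shows that $\hn(\theta)$ is the tensor product of a non-zero space with $\h_*(B;\Q)$. It is therefore not concentrated in one degree.

By Corollary \ref{cor:main}, every strongly nondegenerate symplectic isotopy of $M$ whose flux lies in $\cR$, or has rational direction, has infinitely many contractible periodic points. When the flux is non-zero on every curve, $\hn(\theta)$ is supported in degrees $m$, $m+2$ and $m+4$. For $m\geq2$ these lie outside the range covered by \cite{ABF26}.

\end{document}
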